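# Spin Waves in Diluted Magnetic Semiconductors beyond the Continuum Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard spin-wave theory of (III,Mn)V ferromagnets smears the Mn ions into a continuum and omits their quantum fluctuations. We identify this theory as the leading term of an expansion in the inverse Mn density. We then calculate the next term of the spin stiffness exactly, for any Mn spin $S$ and for both partially and fully polarized carriers. The quantum correction is elementary, and the disorder correction reduces to one integral over Lindhard functions. Positional disorder lowers the stiffness at every coupling. At weak coupling the relative loss is about 22 times the carrier-to-Mn ratio. At strong coupling it saturates a nonperturbative bound. We also obtain the Goldstone-mode linewidth, and show that disorder damps the optical spin wave at a rate far exceeding its distance from the Stoner continuum.

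## 1 Introduction

In Mn-doped III-V semiconductors, a small number of holes align a much larger number of local moments [1]. The energy needed to twist this order, the spin stiffness, controls the low-temperature magnetization and limits the Curie temperature.

König, Lin and MacDonald [2] derived the stiffness of the kinetic-exchange model for any ratio of carrier spin splitting to Fermi energy. They replaced the randomly placed ions by a smooth density and kept only the harmonic spin-wave action. Both steps are expected to be good when ions outnumber carriers. This article determines the error of each step analytically.

### 1.1 Model

We keep the ions discrete and their spins quantum mechanical. In units $\hbar=2m^*=1$,

$$H=-\sum_i\nabla_i^2+J\sum_I\vec S_I\cdot\vec s(\vec R_I),\qquad J>0, \tag{1}$$

where $\vec s=\frac12\Psi^\dagger\vec\tau\Psi$ is the carrier spin density. The carrier density is $p$. The Mn density has mean $N$ and fluctuations

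$$\overline{\delta N(\vec r)\,\delta N(\vec r\,')}=\eta N\,\delta(\vec r-\vec r\,'). \tag{2}$$

Here $\eta=1$ for independent positions, and $\eta=1-c$ if a fraction $c$ of the cation sites is randomly occupied. We work at $T=0$ in three dimensions. The range of the exchange is taken to be short compared with all carrier wavelengths.

The Mn spins point up, so the majority carriers have spin $\downarrow$. Let $\Delta=JNS$ be the carrier spin splitting and $\epsilon_F$ the majority Fermi energy. We write

$$k_\downarrow=\sqrt{\epsilon_F},\qquad k_\uparrow=(\epsilon_F-\Delta)_+^{1/2},\qquad \kappa=(\Delta-\epsilon_F)_+^{1/2},\qquad p_\sigma=\frac{k_\sigma^3}{6\pi^2},$$

where $(\cdot)_+$ is the positive part. The band edges lie at $e_\uparrow=-e_\downarrow=\Delta/2$, and the chemical potential is $\mu=\epsilon_F-\Delta/2$.

Combining the two Green's functions with a Feynman parameter gives the static Lindhard functions as

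$$\chi_{ab}(q)=\frac1{4\pi^2}\int_0^1dt\,\big[\mu-te_a-(1-t)e_b-t(1-t)q^2\big]_+^{1/2}. \tag{3}$$

We abbreviate $\chi_\sigma=\chi_{\sigma\sigma}$, $\chi_\perp=\chi_{\uparrow\downarrow}$ and $K(q)=\chi_\perp(0)-\chi_\perp(q)$. Equation (3) shows that $\chi_\perp(0)=(p_\downarrow-p_\uparrow)/\Delta$ and that $K(q)>0$ for $q>0$.

### 1.2 Outline

Section 2 reviews earlier work. Section 3 derives the expansion, and Section 4 states the resulting stiffness and linewidths. Sections 5 and 6 check the result independently at weak and strong coupling. Section 7 discusses extensions and limitations.

## 2 Descriptions of the ordered state

### 2.1 Continuum theory

Twist an isotropic ferromagnet with wavevector $\vec Q$ about an axis perpendicular to its magnetization. If the energy density rises by $AQ^2$, the long-wavelength spin waves have energy [3]

$$\Omega_k=Dk^2,\qquad D=\frac{2A}{M}, \tag{4}$$

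where $M$ is the total spin density. The dispersion of Ref. [2] is Eq. (4) with $M=NS-(p_\downarrow-p_\uparrow)/2$ and

$$A=A_0=\frac p4-\frac{k_\downarrow^5-k_\uparrow^5}{30\pi^2\Delta}. \tag{5}$$

That theory also predicts an optical mode at $\Delta(1-x)$, just below the Stoner excitations at $\Delta$. Here $x=(p_\downarrow-p_\uparrow)/2NS$. The continuum theory has since been extended to realistic valence bands [4].

### 2.2 Disorder and quantum fluctuations

Random Mn positions have been studied mainly numerically. The methods include Monte Carlo simulation [5], diagonalization of finite samples [6–8], and calculations on effective Heisenberg models [9]. They show that disorder can change the stiffness considerably and can destabilize the collinear state.

Correlations beyond harmonic theory have been treated by truncated equations of motion [10]. Quantum corrections are also known for the undiluted double-exchange model [11]. To our knowledge, none of these works gives the correction to Eq. (5) in a controlled analytic form.

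### 2.3 New theory

We let $N\to\infty$ at fixed $p$, $\Delta$ and $S$, so that $J\propto1/N$. Neither $\Delta/\epsilon_F$ nor $1/S$ has to be small. Disorder and quantum fluctuations then both enter at order $1/N$, and we find their complete contribution at that order. The method adapts the high-density expansion for spin systems [12] to spins coupled by a Fermi sea.

## 3 Derivation of the high-density expansion

### 3.1 Twisted Hamiltonian

Rotate all spins at position $\vec r$ about the $x$-axis by the angle $\vec Q\cdot\vec r$. The exchange term is unchanged, and the kinetic energy becomes $(\vec k+\vec Q\tau^x/2)^2$. We split the rotated Hamiltonian as

$$H=H_c+\Omega^{\rm MF}\sum_I(S-S_I^z)+\int d^3r\,\vec\phi\cdot(\vec s-\langle\vec s\,\rangle),\qquad \vec\phi=J\sum_I\vec S_I\,\delta(\vec r-\vec R_I)-\Delta\hat z. \tag{6}$$

The average is taken in the ground state of $H_c$, and $\Omega^{\rm MF}=-J\langle s^z\rangle$ is of order $1/N$. The one-particle operator in $H_c$ is

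$$k^2+\tfrac14Q^2+(\vec Q\cdot\vec k)\,\tau^x+\tfrac12\Delta\tau^z . \tag{7}$$

Its eigenvalues shift by $Q^2/4\pm(\vec Q\cdot\vec k)^2/\Delta$. Summing these shifts over the occupied states gives Eq. (5).

We calculate the $Q^2$ coefficient of the grand potential. It equals $A$ when evaluated at the chemical potential that gives the density $p$ at $Q=0$.

### 3.2 Counting powers of $N$

Expand in the last term of Eq. (6) and average over positions. The resulting graphs contain two kinds of vertices:

- A *carrier loop* is a connected correlation function of $\vec s$. It is independent of $N$ and is concentrated at times short compared with $1/\Omega^{\rm MF}$.
- An *ion vertex* with $n$ legs has weight $NJ^n\propto N^{1-n}$. Its spin correlations last for a time $1/\Omega^{\rm MF}\propto N$.

The subtractions in Eq. (6) remove all vertices with one leg. The linked-cluster theorem applies before the position average, so the carrier loops must be connected through quantum spin correlations. The time integral of each loop but one therefore contributes at most a factor $N$.

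Up to logarithms, a graph with $n_i$ ion vertices, $n_c$ loops and $n_l$ lines is thus at most of order $N^{n_i-n_l+n_c-1}$. The exponent is minus the number of independent cycles of the graph. **Only rings contribute at order $1/N$.**

In a ring, each ion vertex is either a magnon propagator $\langle S^+S^-\rangle$ or a static disorder line $\langle S^z\rangle^2$. Two disorder lines would disconnect the ring. This leaves four cases:

1. One bubble is closed by a disorder line. This gives the energy $E_1$ of the random exchange field at frozen spin directions.
2. Several bubbles are joined by magnons and closed by one disorder line. The magnons have zero frequency, and these rings sum to the energy $E_2$ gained by static relaxation of the spin directions.
3. One bubble is closed by a magnon. This gives the energy $E_3$ of virtual spin flips.
4. Several bubbles are joined by magnons only.

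Case 4 does not affect $A$. On the magnon time scale the bubbles are instantaneous, and each magnon propagator contains a step function in time. If all propagators run the same way around the ring, their product vanishes. Reversing the direction requires two bubbles that change $S^z$ by $\pm2$. Each such bubble is $O(Q^2)$, so the ring is $O(Q^4)$.

### 3.3 Local Green's function

The energies $E_1$ and $E_3$ involve only the Green's function of (7) at coinciding points. This is diagonal in spin, because the off-diagonal part is odd in $\vec k$.

Let $G_\sigma=(z-k^2-e_\sigma)^{-1}$, $\alpha=\sqrt{\Delta/2-z}$ and $\beta=\sqrt{-\Delta/2-z}$. The $Q^2$ term of the diagonal element is $\frac14Q^2G_\sigma^2+(\vec Q\cdot\vec k)^2G_\sigma^2G_{-\sigma}$. We use $\alpha^2-\beta^2=\Delta$ and

$$\int\frac{d^3k}{(2\pi)^3}\frac{k^2}{(k^2+\alpha^2)^2(k^2+\beta^2)}=\frac{\alpha+2\beta}{8\pi(\alpha+\beta)^2}$$

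to obtain

$$g_\uparrow(z)=-\Lambda+\frac\alpha{4\pi}+\frac{Q^2}{96\pi\Delta^2}\Big[8(\alpha^3-\beta^3)-12\Delta\alpha+\frac{3\Delta^2}\alpha\Big]. \tag{8}$$

The function $g_\downarrow$ follows from $\alpha\leftrightarrow\beta$ and $\Delta\to-\Delta$. The constant $\Lambda=\int d^3k/[(2\pi)^3k^2]$ depends on the short-distance cutoff.

Put $u=(E+\Delta/2)^{1/2}$ and $v=(E-\Delta/2)^{1/2}$. The local densities of states $\nu_\sigma=-{\rm Im}\,g_\sigma(E+i0)/\pi$ are

$$\begin{aligned}
\nu_\uparrow&=\frac v{4\pi^2}+\frac{Q^2}{96\pi^2\Delta^2}\Big[8(u^3-v^3)-12\Delta v-\frac{3\Delta^2}v\Big],\\
\nu_\downarrow&=\frac u{4\pi^2}+\frac{Q^2}{96\pi^2\Delta^2}\Big[8(v^3-u^3)+12\Delta u-\frac{3\Delta^2}u\Big].
\end{aligned}\tag{9}$$

Terms containing $u$ or $v$ are absent below the corresponding band edge.

### 3.4 Disorder at frozen spin directions

The random field is $\delta h\,\tau^z$ with $\delta h=\Delta\,\delta N/2N$. Its spectral density is $w=\eta\Delta^2/4N$. In second-order perturbation theory the Pauli-blocked transitions cancel in pairs, so

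$$E_1=w\sum_\sigma\int^\mu dE\,\nu_\sigma\,{\rm Re}\,g_\sigma=-\frac w{2\pi}\,{\rm Im}\int^\mu dE\sum_\sigma g_\sigma^2 .$$

The cutoff contributes $-w\Lambda p$, which only shifts the zero of energy. In the remainder, the $Q^0$ term of $g_\sigma^2$ is real and drops out. The $Q^2$ term of $\sum_\sigma g_\sigma^2$ is

$$\frac{Q^2}{192\pi^2\Delta^2}\big[8(\alpha^3-\beta^3)(\alpha-\beta)-6\Delta^2\big].$$

The bracket is complex only between the two band edges. There $\beta=-iu$ and $\alpha=\sqrt{\Delta-u^2}$, and its imaginary part is

$$8\alpha u(\alpha^2-u^2)=\frac{16}3\,\frac{d(u^3\alpha^3)}{dE}.$$

Hence

$$E_1=-\frac{\eta Q^2}N\,\frac{k_\downarrow^3\kappa^3}{288\pi^3}. \tag{10}$$

This term vanishes when both bands are occupied.

### 3.5 Relaxation of the spin directions

In the twisted state, $\delta h$ induces a transverse carrier polarization $m=\delta\langle\tau^y\rangle$. To first order in $Q$, the Green's function acquires the term $(\vec Q\cdot\vec k)\,\tau^x(G_\uparrow-G_\downarrow)/\Delta$.

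Let $\int_k$ denote the frequency and momentum integral, normalized so that $\int_kG_a=p_a$ and $\int_kG_a(k-q)G_b(k)=-\chi_{ab}$. The two insertions in the bubble are equal under $\vec k\to\vec q-\vec k$, and give

$$m_q=-\frac{2i\,\delta h_q}\Delta\int_k(\vec Q\cdot\vec k)\,[G_\uparrow(k)-G_\downarrow(k)]\,[G_\uparrow(k-q)+G_\downarrow(k-q)] .$$

For $\delta\langle\tau^x\rangle$ the two insertions cancel.

By isotropy, $\vec Q\cdot\vec k$ may be replaced by $(\vec Q\cdot\vec q)(\vec k\cdot\vec q)/q^2$. The identity

$$2\vec k\cdot\vec q=q^2+e_a-e_b+G_a^{-1}(k-q)-G_b^{-1}(k)$$

then gives

$$\int_k2(\vec k\cdot\vec q)\,G_a(k-q)G_b(k)=-(q^2+e_a-e_b)\chi_{ab}+p_b-p_a .$$

Adding the four spin combinations, we find

$$m_q=-i\,\delta h_q\frac{\vec Q\cdot\vec q}{\Delta q^2}\,Y(q),\qquad Y=q^2(\chi_\downarrow-\chi_\uparrow)-2\Delta K . \tag{11}$$

Now tilt the Mn spins towards $\hat y$ by a small angle $\vartheta(\vec r)$. This costs

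$$\sum_q\Big[\tfrac14\Delta^2K(q)\,|\vartheta_q|^2+\tfrac12\Delta\,\vartheta_{-q}\,m_q\Big].$$

The minimum is $-\sum_q|m_q|^2/4K$. Averaging over disorder and over the direction of $\vec q$ yields

$$E_2=-\frac{\eta Q^2}{96\pi^2N}\int_0^\infty dq\,\frac{Y(q)^2}{K(q)} . \tag{12}$$

At small $q$, both $Y$ and $K$ are $O(q^2)$. At large $q$, both terms of $Y$ tend to $2(p_\downarrow-p_\uparrow)$, so $Y=O(q^{-2})$. The integral therefore converges without a cutoff.

### 3.6 Virtual spin flips

The term $\frac12JS_I^-s^+(\vec R_I)$ turns a $\downarrow$ carrier into an $\uparrow$ carrier and creates a magnon. The magnon energy in the denominator matters only at higher order in $1/N$. Thus

$$E_3=-\frac{\Delta^2}{2NS}\,I,\qquad I=\int^\mu dE\int_\mu dE'\,\frac{\nu_\downarrow(E)\,\nu_\uparrow(E')}{E'-E}. \tag{13}$$

The cutoff contributes $\Lambda p_\downarrow$ to $I$. This is the first-order effect of lowering the majority band, and it changes the splitting to $JNS(1+J\Lambda/2)$. **From now on $\Delta$ denotes this renormalized splitting.** The remainder $I_0+Q^2I_2$ is independent of the cutoff and is obtained by dropping power divergences at $E'\to\infty$.

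All boundary integrals below reduce to

$$\int_{k_\uparrow}^\infty\frac{k_\downarrow v^2\,dv}{v^2-k_\downarrow^2+\Delta}-\int_0^{k_\downarrow}\frac{k_\uparrow u^2\,du}{k_\downarrow^2-u^2}=-X,\qquad
X=\begin{cases}k_\downarrow k_\uparrow\ln(k_\downarrow/k_\uparrow),&\Delta<\epsilon_F,\\[2pt] \frac\pi2k_\downarrow\kappa,&\Delta>\epsilon_F.\end{cases} \tag{14}$$

For $\Delta<\epsilon_F$ we exclude the region $E'-E<\varepsilon$, so that both denominators exceed $\varepsilon$. The two terms in $\ln\varepsilon$ then cancel. Differentiating Eq. (13) with respect to its limits gives

$$\partial_\mu I_0=-X/8\pi^4. \tag{15}$$

Next insert Eq. (9), marking functions of $E'$ by primes. The terms with coefficient $12\Delta$ cancel, leaving

$$384\pi^4\Delta^2I_2=\int^\mu\! dE\int_\mu\! dE'\;\frac{8uu'^3+8v^3v'-(u^2+v'^2)\big(8uv'+3\Delta^2/uv'\big)}{E'-E}.$$

For the first two terms, the principal-value integral over all $E'$ has zero finite part. We may therefore replace the range $E'>\mu$ by minus the range $E'<\mu$. Symmetrizing in $E$ and $E'$ removes the denominator and gives $-\frac{16}9(k_\downarrow^6-k_\uparrow^6)$.

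The last term equals

$$-4\int_0^{k_\downarrow}du\int_{k_\uparrow}^\infty dv\;\frac{(v\partial_u+u\partial_v)\,\Phi}{v^2-u^2+\Delta},\qquad \Phi=\tfrac83u^3v^3+3\Delta^2uv .$$

The vector field $(v,u)$ is divergence-free and leaves the denominator invariant. The integral therefore reduces to boundary terms on $u=k_\downarrow$ and $v=k_\uparrow$. After one polynomial division their polynomial parts cancel, and the rest is $[\frac83k_\downarrow^2(k_\downarrow^2-\Delta)+3\Delta^2]$ times the left side of Eq. (14). Hence

$$384\pi^4\Delta^2I_2=-\tfrac{16}9(k_\downarrow^6-k_\uparrow^6)+\big[\tfrac{32}3k_\downarrow^2(k_\downarrow^2-\Delta)+12\Delta^2\big]X . \tag{16}$$

Finally, Eq. (15) shifts the chemical potential at fixed $p$. The total density of states is $(k_\downarrow+k_\uparrow)/4\pi^2$, so

$$\delta\mu=\frac{\Delta^2X}{4\pi^2NS\,(k_\downarrow+k_\uparrow)},\qquad \partial_\mu A_0=\frac{k_\downarrow+k_\uparrow}{16\pi^2}-\frac{k_\downarrow^3-k_\uparrow^3}{12\pi^2\Delta}. \tag{17}$$

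The quantum correction to $A$ is $\delta\mu\,\partial_\mu A_0-\Delta^2I_2/2NS$. The two terms proportional to $\Delta^2X$ cancel in this sum.

## 4 Elementary spin excitations

### 4.1 Goldstone-mode spin waves

Equations (10), (12), (16) and (17) give the main result. For $\Delta\ne\epsilon_F$,

$$\boxed{\;D=\frac{2}{NS(1-x)}\Big[A_0+\frac\eta NA_{\rm d}+\frac1{NS}A_{\rm q}+o(1/N)\Big]\;} \tag{18}$$

with

$$A_{\rm d}=-\frac{k_\downarrow^3\kappa^3}{288\pi^3}-\frac1{96\pi^2}\int_0^\infty dq\,\frac{\big[q^2(\chi_\downarrow-\chi_\uparrow)-2\Delta K\big]^2}{K}, \tag{19}$$

$$A_{\rm q}=\frac1{432\pi^4}\Big\{k_\downarrow^6-k_\uparrow^6-X\Big[6k_\downarrow^2(k_\downarrow^2-\Delta)+9\Delta\,\frac{k_\downarrow^3-k_\uparrow^3}{k_\downarrow+k_\uparrow}\Big]\Big\}. \tag{20}$$

Further corrections to $M$ are of relative order $N^{-2}$, since $M$ is fixed by the number of Mn spins and the carrier polarization.

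Three conclusions follow.

- The cutoff has disappeared. At this order the stiffness depends on the short-distance physics only through $\Delta$.
- Since $K>0$, we have $A_{\rm d}<0$. Positional disorder lowers the stiffness at every coupling.
- The quantum term is negative in both coupling limits. It is positive close to $\Delta=\epsilon_F$, where $X$ vanishes.

Let $D_0$ be the continuum value. Sections 5 and 6 show that

$$\frac D{D_0}\simeq1-\Big[12C\eta+\frac3S\frac\Delta{\epsilon_F}\Big]\frac pN,\qquad 12C\approx22,\qquad\Delta\ll\epsilon_F, \tag{21}$$

$$\frac D{D_0}\simeq1-\Big[\frac{3\pi^2}{20}\,\eta\Big(\frac\Delta{\epsilon_F}\Big)^2+\frac\pi{2S}\Big(\frac\Delta{\epsilon_F}\Big)^{3/2}\Big]\frac pN,\qquad\Delta\gg\epsilon_F. \tag{22}$$

Each line gives the leading disorder term and the leading quantum term.

The condition $p\ll N$ is therefore too weak a criterion for the continuum theory. At weak coupling one needs $p/N\ll0.05$. At strong coupling one needs $p/N\ll(\epsilon_F/\Delta)^2$.

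The parameters used in Ref. [2] illustrate this. For $p/N=0.01$, $\Delta/\epsilon_F=2.79$ and $S=5/2$, Eq. (20) lowers $D$ by about 5%. The leading disorder term in Eq. (22) removes roughly another 12%. For $p/N=0.35$, the correction is several times the continuum value, so neither is reliable there. This is consistent with the instabilities found numerically at large $p/N$ [6, 8].

### 4.2 Linewidth of the Goldstone mode

At long wavelengths, a transverse spin deviation $\psi$ obeys

$$\Omega M(\vec r)\,\psi=-2\nabla\cdot[A(\vec r)\nabla\psi].$$

A slow fluctuation $\delta N$ changes $M$ and $\Delta$ by the fraction $\delta N/N$ at fixed $\mu$. It therefore changes $A$ by the fraction $\gamma\,\delta N/N$, where Eq. (5) gives

$$\gamma=\frac{\partial\ln A_0}{\partial\ln\Delta}\bigg|_\mu=\frac{\Delta(k_\downarrow-k_\uparrow)}{32\pi^2A_0}-1 .$$

The elastic scattering amplitude from $\vec k$ to $\vec k'$ is $D(\gamma\,\vec k\cdot\vec k'-k^2)\,\delta N/N$. By the golden rule, the half-width is

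$$\frac{\Gamma_k}{Dk^2}=\frac{\eta k^3}{4\pi N}\Big(1+\frac{\gamma^2}3\Big). \tag{23}$$

The Rayleigh law $\Gamma_k\propto k^5$ is familiar from random magnets [13]. Equation (23) supplies its coefficient, with $\gamma\to2$ at weak coupling and $\gamma\to3\Delta/4\epsilon_F$ at strong coupling.

### 4.3 Optical spin waves

The uniform optical mode is a precession of the total carrier spin. The random field dephases it, because

$$\Big[\int\delta h\,\Psi^\dagger\tau^z\Psi,\ \int s^+\Big]=2\int\delta h\,s^+ .$$

This operator creates Stoner pairs. Those with energy $\Delta$ have equal particle and hole kinetic energies $\epsilon$, lying between $k_\uparrow^2$ and $k_\downarrow^2$. The golden rule gives the initial decay rate of the precession amplitude:

$$\Gamma_{\rm opt}=\frac{4\pi w}{p_\downarrow-p_\uparrow}\int_{k_\uparrow^2}^{k_\downarrow^2}\frac{\epsilon\,d\epsilon}{16\pi^4}=\frac{3\eta\Delta^2}{16\pi N}\,\frac{k_\downarrow^4-k_\uparrow^4}{k_\downarrow^3-k_\uparrow^3}.$$

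This is of the same order in $1/N$ as the separation $x\Delta$ from the Stoner continuum. Their ratio is

$$\frac{\Gamma_{\rm opt}}{x\Delta}=\frac{9\pi}4\,\eta S\,\frac{\Delta\,(k_\downarrow^4-k_\uparrow^4)}{(k_\downarrow^3-k_\uparrow^3)^2}\;\ge\;2\pi\eta S. \tag{24}$$

The inequality follows from $\Delta\ge k_\downarrow^2-k_\uparrow^2$ and $(\int k^2dk)^2\le\int k\,dk\int k^3dk$ on the interval $[k_\uparrow,k_\downarrow]$.

For randomly placed Mn spins with $S=5/2$, the ratio exceeds 15 at every coupling. A broadened resonance near $\Delta$ remains. Its separation from the Stoner continuum is not resolved, however large $N$ becomes.

## 5 Comparison to the RKKY picture

For $\Delta\ll\epsilon_F$, all three Lindhard functions approach $\chi=(k_F/4\pi^2)F(q/2k_F)$, where

$$F(y)=\frac12+\frac{1-y^2}{4y}\ln\Big|\frac{1+y}{1-y}\Big| .$$

Then $Y\to\Delta(q^2\partial_\mu\chi-2K)=-2\Delta q\chi'(q)$. The last step follows from Eq. (3) by integrating $\partial_t\{(2t-1)[\mu-t(1-t)q^2]_+^{1/2}\}$ over $t$. Equation (12) becomes

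$$E_2=-\frac{\eta\Delta^2Q^2}{12N}\int\frac{d^3q}{(2\pi)^3}\frac{\chi'^2}K . \tag{25}$$

We can derive this independently from the RKKY Hamiltonian $-\frac12\sum\mathcal J_{IJ}\,\hat n_I\cdot\hat n_J$, with $\mathcal J(q)=\Delta^2\chi(q)/2N^2$. A uniform twist exerts the torque $\sum_J\mathcal J_{IJ}\,\vec Q\cdot(\vec R_I-\vec R_J)$ on spin $I$. This torque has the spectrum $\eta N|\vec Q\cdot\nabla_q\mathcal J|^2$ and acts against the restoring constant $N[\mathcal J(0)-\mathcal J(q)]$. The relaxation energy per volume is

$$-\frac{\eta NQ^2}6\int\frac{d^3q}{(2\pi)^3}\,\frac{\mathcal J'^2}{\mathcal J(0)-\mathcal J(q)},$$

which equals Eq. (25).

Dividing by $A_0Q^2=\Delta^2Q^2/192\pi^2k_F$ gives $-12C\eta\,p/N$, where

$$C=\int_0^\infty\frac{y^2F'^2}{1-F}\,dy=\int_0^1F'^2\Big[\frac{y^2}{1-F}+\frac1F\Big]dy .$$

The second form uses $F(1/y)=1-F(y)$. The bracket equals 4 at both ends of the interval and dips only to about 3.87 in between. Since $\int_0^1F'^2dy=\pi^2/18-1/12$, we find $C\approx1.8$.

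Expanding Eq. (20) in $\Delta$ gives $A_{\rm q}\to-\Delta^3/192\pi^4$, which completes Eq. (21). This term is of third order in $J$ and is absent from the RKKY picture.

## 6 Alternative derivation at strong coupling

An upper bound on $A$ can be obtained without any expansion, by adapting Leggett's bound on the superfluid density [14]. Let $p(\vec r)$ be the exact carrier density in a ferromagnetic ground state of Eq. (1). Rotate all spins about $\hat x$ by the angle $\vec Q\cdot\vec r+\vartheta(\vec r)$, with $\vartheta$ periodic in the sample.

The contact exchange is invariant under this rotation. The term linear in the gradient has zero expectation value in an eigenstate of total $S^z$. The variational principle therefore gives

$$AQ^2\le\frac14\min_\vartheta\frac1V\int d^3r\,p(\vec r)\,|\vec Q+\nabla\vartheta|^2\le\frac14\,pQ^2 . \tag{26}$$

This holds for any Mn positions, any $S$ and any $J$, and also with Coulomb interactions. For contact exchange, disorder can thus never raise $A$ above its strong-coupling continuum value $p/4$. The enhancement reported in Ref. [5] was obtained with an exchange of finite range, to which the bound does not apply.

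For a weak density modulation, the middle expression in Eq. (26) is $\frac14pQ^2(1-\overline{\delta p^2}/3p^2)$. With fully polarized carriers, $\delta p_q=\chi_\downarrow\,\delta h_q$. The bound then lies below $pQ^2/4$ by

$$\frac{\eta\Delta^2Q^2}{48Np}\int\frac{d^3q}{(2\pi)^3}\,\chi_\downarrow^2=\frac{pQ^2}4\cdot\frac{\eta\Delta^2}{40Nk_\downarrow}, \tag{27}$$

where we used $\int_0^\infty y^2F^2dy=\pi^2/30$.

Compare this with Eq. (12) for $\Delta\gg\epsilon_F$. For $q\ll\sqrt\Delta$ we have $K\simeq pq^2/\Delta^2$ and $Y\simeq q^2\chi_\downarrow$, which reproduces Eq. (27). The bound is therefore saturated at leading order, and we obtain the first term of Eq. (22).

The next order provides a further test. For $q\gg k_\downarrow$ we have $\chi_\downarrow\simeq2p/q^2$ and $\chi_\perp\simeq p/(q^2+\Delta)$, so that

$$\frac{Y^2}K\simeq4p\Delta^2\Big[\frac1{q^2}-\frac1{q^2+\Delta}\Big].$$

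The first part is already contained in Eq. (27). The second adds $+\eta Q^2p\Delta^{3/2}/48\pi N$ to $E_2$. This cancels $E_1$ at that order, and Eq. (26) would be violated if any positive remainder were left.

The quantum term tends to $A_{\rm q}=-p\Delta^{3/2}/48\pi$, which completes Eq. (22). It can be checked with a single carrier at rest, whose energy shift is $(\Delta^2/2NS)\,g_\uparrow(-\Delta/2+Q^2/4)$. By Eq. (8), the $Q^2$ term of this shift is $-\Delta^{3/2}Q^2/48\pi NS$, in agreement.

## 7 Extensions of the model

**Spin-independent scattering.** Suppose each ion also carries a contact potential of strength $U=\lambda JS/2$. The random field becomes $\delta h(\tau^z+\lambda)$, and $A_{\rm q}$ is unchanged. In Section 3.4 the two spin terms acquire the weights $(1\pm\lambda)^2$. In Section 3.5 the two terms $G_\sigma(k-q)$ acquire the weights $1\pm\lambda$. The same integrations give

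$$A_{\rm d}=-\frac{(1+\lambda^2)k_\downarrow^3\kappa^3}{288\pi^3}+\frac{\lambda\Delta^3}{384\pi^3}\Big(\theta-\frac{\sin4\theta}4\Big)-\frac1{96\pi^2}\int_0^\infty dq\,\frac{\big[Y+\lambda q^2(2\chi_\perp-\chi_\uparrow-\chi_\downarrow)\big]^2}K,$$

where $\sin^2\theta=\min(1,\epsilon_F/\Delta)$.

**Status of the expansion.** Equation (18) gives the complete first-order coefficient of a perturbation series about the ferromagnetic state. We have not proved that the series converges. Rare Mn configurations that cant individual spins do not appear at any finite order. The expansion is also nonuniform at $\Delta=\epsilon_F$, where the minority band edge crosses the Fermi level.

**Other interactions.** Spin-orbit coupling and carrier-carrier interactions are not included in Eq. (18). Quantitative predictions for a particular material would require combining the present expansion with the band structures of Ref. [4].

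## 8 Conclusion

We have carried the spin stiffness of the kinetic-exchange model one full order beyond the continuum theory, with random Mn positions and quantum spins treated together. The result covers both partially and fully polarized carriers and is independent of the cutoff. It shows that the continuum formula needs a much smaller carrier-to-Mn ratio than $p\ll N$ suggests. The Goldstone mode stays sharp at long wavelengths, while the optical mode loses its separation from the Stoner continuum.

## References

1. T. Jungwirth, J. Sinova, J. Mašek, J. Kučera, A. H. MacDonald, Rev. Mod. Phys. **78**, 809 (2006).
2. J. König, H.-H. Lin, A. H. MacDonald, arXiv:cond-mat/0010471; Phys. Rev. Lett. **84**, 5628 (2000).
3. B. I. Halperin, P. C. Hohenberg, Phys. Rev. **188**, 898 (1969); D. M. Edwards, B. Fisher, J. Phys. (Paris) **32**, C1-697 (1971).
4. J. König, T. Jungwirth, A. H. MacDonald, arXiv:cond-mat/0103116; A. Werpachowska, T. Dietl, arXiv:1006.1271.
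5. J. Schliemann, J. König, H.-H. Lin, A. H. MacDonald, arXiv:cond-mat/0010036.
6. J. Schliemann, A. H. MacDonald, Phys. Rev. Lett. **88**, 137201 (2002); J. Schliemann, arXiv:cond-mat/0209675.
7. M. Berciu, R. N. Bhatt, Phys. Rev. B **66**, 085207 (2002).
8. A. Singh, S. K. Das, A. Sharma, W. Nolting, arXiv:cond-mat/0607633.
9. G. Bouzerar, EPL **79**, 57007 (2007); I. Turek, J. Kudrnovský, V. Drchal, Phys. Rev. B **94**, 174447 (2016).
10. M. D. Kapetanakis, I. E. Perakis, arXiv:0805.1320.
11. D. I. Golosov, Phys. Rev. Lett. **84**, 3974 (2000); N. Shannon, A. V. Chubukov, Phys. Rev. B **65**, 104418 (2002).
12. R. Brout, Phys. Rev. **118**, 1009 (1960); V. G. Vaks, A. I. Larkin, S. A. Pikin, Sov. Phys. JETP **26**, 188 (1968).
13. A. B. Harris, S. Kirkpatrick, Phys. Rev. B **16**, 542 (1977).
14. A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); A. Paramekanti, N. Trivedi, M. Randeria, Phys. Rev. B **57**, 11639 (1998).
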